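\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bE}{{\mathbb E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\eps}{{\epsilon}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Mod}{\operatorname{Mod}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Growth Rates of Volume and Torsion for\\ Random 3-Manifolds of Large Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A random word of length $n$ in the standard generators of the mapping class group of genus $g$ defines a mapping torus and a Heegaard splitting. Both have hyperbolic volume asymptotic to $v_gn$. We prove that $v_g$ converges to a finite positive limit as $g\to\infty$.

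The same is proved for the exponential growth rate of the torsion in the homology of the mapping torus. This settles a conjecture of Rivin, for the Humphries generators and for the Lickorish generators.
\end{abstract}

\section{Introduction}

A standard way of choosing a 3-manifold at random, due to Dunfield \& Thurston~\cite{DT}, is to run a random walk on the mapping class group of a closed surface of genus $g$, and to use the result as a gluing map. For fixed $g$ a great deal is known. Maher~\cite{Maher10,Maher11} showed that the resulting Heegaard splittings and mapping tori are hyperbolic with high probability. Viaggi~\cite{Viaggi} showed that after $n$ steps their volumes are asymptotic to $v_gn$, where $v_g>0$. The logarithm of the order of the torsion in the first homology of the mapping torus is asymptotic to $\tau_gn$, where $\tau_g$ is a sum of Lyapunov exponents~\cite{Rivin}.

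Much less is known about the dependence on $g$. On the basis of computer experiments, Rivin~\cite[Section~1]{Rivin} conjectured that both growth rates have finite limits as $g\to\infty$. Uniform upper bounds are easy. On the other hand, the positivity of $v_g$ comes from comparisons with Teichm\"uller geometry such as that of Brock~\cite{Brock}, where the constants depend on $g$. As far as we know, it has remained open even whether $v_g$ is bounded away from zero.

In this paper, we prove Rivin's conjecture for the two standard families of Dehn twist generators, and we show that both limits are positive.

A random word can be viewed as a random pattern in a strip of width proportional to $g$, in which influence spreads at bounded speed. It is not hard to let the width tend to infinity first and the length of the strip afterwards. The conjecture concerns the opposite order. To exchange the limits, we have to show that little volume is lost when two long words are concatenated. We do this by finding a \emph{bounded} number of curves near the junction that fill the whole surface and that can be drilled out at bounded cost. A geometric inequality, with explicit dependence on $g$, then shows that hardly any volume is lost across these curves.

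\begin{rmk}
Several ingredients are borrowed. We isolate independent twist exponents in the random word by Doeblin's method of splitting off a multiple of a uniform distribution. That only boundedly many powers of a Dehn twist behave exceptionally is a principle found in Fathi~\cite{Fathi}, and resampling a few steps to prevent cancellation is the basis of Gou\"ezel's pivoting method~\cite{Gouezel}. Estimating the cost of drilling by the Schl\"afli formula goes back at least to Bridgeman~\cite{Bridgeman2}. For torsion we use the spectral averaging of Wegner~\cite{Wegner}, and the method of Virtser~\cite{Virtser} for bounding Lyapunov exponents from below.
\end{rmk}

\begin{rmk}
The proofs give neither the values of the limits nor a rate of convergence.
\end{rmk}

The results are stated in Section~\ref{sec-statement}. Section~\ref{sec-words} contains the estimates for random words that are common to the two problems. Volume is treated in Section~\ref{sec-vol} and torsion in Section~\ref{sec-tor}.

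\section{Statement of the main results}
\label{sec-statement}

We describe the random walk in Subsection~\ref{subsec-walk}, and then give the results for volume (Subsection~\ref{subsec-vol}) and torsion (Subsection~\ref{subsec-tor}).

\subsection{The random walk}
\label{subsec-walk}

For $g\ge2$, let $S=S_g$ be the double of a disc with $g$ holes in a horizontal row. A \emph{curve} is an isotopy class of essential simple closed curves on $S$. Two curves \emph{cross} if their geometric intersection number $i(\cdot,\cdot)$ is nonzero. A family of curves \emph{fills} if every curve crosses one of them. The Dehn twist about $\gamma$ is denoted by $T_\gamma$.

Let $a_j$ be the boundary of the $j$th hole. Let $b_j$ and $b_j'$ be the doubles of the vertical arcs from this hole to the bottom and top of the disc, so $b_1=b_1'$ and $b_g=b_g'$. Let $d_j$ be the double of the horizontal arc from hole $j$ to hole $j+1$. These curves are said to have \emph{index} $j$. The curves $b_j,b_j',d_j$ form a pants decomposition $P$.

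The \emph{Lickorish family} consists of all the curves $a_j,b_j,d_j$. The \emph{Humphries family} consists of all the $a_j,d_j$ together with $b_1,b_2$. In both cases the twists generate the mapping class group $\Mod(S)$, see~\cite{FM}. Fix one of the two families, the same for all $g$. We call its members \emph{generating curves}, and denote their number by $\nu_g$. Let $W_n$ be the product of $n$ independent elements, each uniformly distributed among the $2\nu_g$ twists $T_e^{\pm1}$ about generating curves.

\subsection{Volume}
\label{subsec-vol}

Let $M_\phi$ be the mapping torus of $\phi\in\Mod(S)$. We write $\vol$ for simplicial volume, normalized to agree with hyperbolic volume on hyperbolic manifolds. By~\cite[Theorem~1]{Viaggi}, there is a constant $v_g>0$ such that $n^{-1}\vol M_{W_n}\to v_g$ almost surely. The same holds, with the same constant, for the Heegaard splitting with gluing map $W_n$.

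\begin{thm} \label{thm-vol}
The limit $\lim_{g\to\infty}v_g$ exists and lies in $(0,\infty)$.
\end{thm}

\subsection{Torsion}
\label{subsec-tor}

Give $H_1(S;\R)$ the inner product for which the symplectic basis $[a_j],[b_j]$ is orthonormal. For a symplectic matrix $A$, let
\[
F(A)=\log\|{\textstyle\bigwedge^g}A\|
\]
be the sum of the logarithms of the $g$ largest singular values. Letting mapping classes act on homology, define $\tau_g=\lim_n n^{-1}\bE F(W_n)$. This is the sum of the positive Lyapunov exponents, and
\[
n^{-1}\log|\operatorname{Tors}H_1(M_{W_n};\Z)|\to\tau_g
\]
in probability. See~\cite[Section~4]{Rivin}, and~\cite{BQ} for the underlying limit laws.

\begin{thm} \label{thm-tor}
The limit $\lim_{g\to\infty}\tau_g$ exists and lies in $(0,\infty)$.
\end{thm}

\section{Estimates for random words}
\label{sec-words}

From now on, $C$ and $c$ denote positive universal constants whose values may change from line to line. \emph{With high probability} means with probability tending to $1$ as $g\to\infty$. The algebraic intersection form is written $\langle\cdot,\cdot\rangle$.

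Joining two generating curves when they cross gives a tree with degrees at most $3$. It contains the chain
\[
(e_1,\dots,e_{2g})=(b_1,a_1,d_1,a_2,\dots,d_{g-1},a_g),
\]
which fills $S$ and is a basis of $H_1(S;\Z)$.

We work in continuous time. Each generating curve $e$ carries an independent Poisson process of rate $1$, and at each arrival a letter $T_e^{\pm1}$ with a random sign is written. Let $w_t$ be the product, from left to right, of the letters written up to time $t$.

The \emph{height} of a word is the greatest length of a subsequence in which consecutive letters have equal or crossing curves. A word of height $H$ is a product of $H$ \emph{layers}, each of which is a product of twists $T_e^{\pm1}$ about distinct disjoint generating curves. Counting subsequences shows that
\begin{align} \label{eq-height}
\bP(\text{$w_t$ has height at least $n$})\le \nu_g(4t)^n/n!\,.
\end{align}

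\subsection{A criterion for convergence}

A family of functions $U=U_g:\Mod(S_g)\to[0,\infty)$ is a \emph{local length} if the following hold.
\begin{itemize}
\item[(L1)] $U(1)=0$, $U(\phi^{-1})=U(\phi)$, $U(\phi\psi)\le U(\phi)+U(\psi)$, and $U(T_e)\le C$ for generating curves $e$.
\item[(L2)] Let $\phi$ be a word in genus $g$ using indices at most $g-2$, and $\psi$ a word in genus $h$ using indices at least $3$. Let $\psi'$ be obtained from $\psi$ by adding $g$ to all indices. Then $U_{g+h}(\phi\psi')=U_g(\phi)+U_h(\psi)$.
\end{itemize}
Define the \emph{defect}
\[
\Xi(t,t')=U(w_t)+U(w_t^{-1}w_{t'})-U(w_{t'}),\qquad t\le t'.
\]

\begin{lemma} \label{lem-criterion}
Let $U$ be a local length. Suppose that for every $\eta\in(0,\frac18)$ and all sufficiently large $g$,
\begin{align} \label{eq-defect}
\bP\bigl(\Xi(t,t')>C\eta g^2\bigr)\le\eta
\quad\text{for all integers $t\in[8\eta g,g]$ and $t'\ge t$.}
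\end{align}
Then $\lambda_g=\lim_n n^{-1}\bE U_g(W_n)$ has a finite limit as $g\to\infty$.
\end{lemma}

\begin{proof}
Let $u_g(t)=\bE U_g(w_t)$, $t\ge1$. This is subadditive in $t$, and $u_g(t)/t\to\nu_g\lambda_g$.

We first estimate the effect of deleting all letters on a given curve $e$. Call a letter \emph{affected} if it ends a subsequence that starts on $e$ and has consecutive curves equal or crossing. The affected letters can be commuted to the end of the word. By (L1), the deletion changes $U$ by at most $C$ times their number. A letter at distance $k$ from $e$ in the tree is affected with probability at most $\min\{1,t^k/k!\}$, and there are at most $C$ curves at each distance. Hence $\bE U$ changes by at most $Ct^2$.

Deleting the letters on a bounded number of curves brings us to the situation of (L2). Therefore $|u_{g+h}(t)-u_g(t)-u_h(t)|\le Ct^2$. It follows that $f(t)=\lim_g u_g(t)/g$ exists and that
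\begin{align} \label{eq-space}
|u_g(t)-gf(t)|\le Ct^2.
\end{align}
Since $f$ is subadditive, $f(t)/t$ has a finite limit $f_\infty$ along the integers.

By (L1), $0\le\Xi(t,t')\le2U(w_t)$, and the right-hand side has $L^2$ norm at most $Cg^2$ for $t\le g$. So~\eqref{eq-defect} gives $\bE\,\Xi(t,t')\le C\eta^{1/2}g^2$. Take $\eta$ small, $t=\lceil\eta^{1/4}g\rceil$, and sum over $t'=2t,3t,\dots$. We obtain
\[
0\le u_g(t)/t-\nu_g\lambda_g\le C\eta^{1/4}g.
\]
Together with~\eqref{eq-space}, this yields $\limsup_g|\nu_g\lambda_g/g-f_\infty|\le C\eta^{1/4}$. Since $\eta$ is arbitrary and $\nu_g/g$ converges to $2$ or $3$, the lemma is proved.
\end{proof}

\subsection{Spectral gaps}

In a unitary representation of $\Mod(S)$, the average of $w_t$ is $e^{-t\Delta}$, where
\[
\Delta=\sum_e\Delta_e,\qquad \Delta_e=1-\tfrac12(T_e+T_e^{-1}),
\]
and $e$ runs over the generating curves. The quadratic form of $\Delta_e$ is $\frac12\|T_ef-f\|^2$.

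\begin{prop} \label{prop-gap}
(a) On $\ell^2$ of the set of curves, $\Delta\ge c$.

\noindent(b) On $L^2(H_1(S;\R))$, $\Delta\ge cg$.

\noindent(c) There is an odd prime $q$ such that, for all $g\ge3$, $\Delta\ge c$ on the functions of mean zero on $H_1(S;\F_q)\setminus\{0\}$.
\end{prop}

\begin{proof}
(a,b) Let $a,b$ be consecutive curves of the chain. Put $n(x,a)=i(x,a)$ in case~(a) and $n(x,a)=|\langle x,a\rangle|$ in case~(b). Then
\[
n(T_a^kx,a)=n(x,a),\qquad n(T_a^kx,b)\ge|k|\,n(x,a)-n(x,b),
\]
see~\cite[Proposition~3.4]{FM}. Let $X_a=\{x:n(x,a)\ge n(x,b),\ n(x,a)>0\}$, and define $X_b$ symmetrically. The sets $T_a^3X_a$ and $T_a^{-3}X_a$ are disjoint and contained in $X_b$. Hence
\[
\|f1_{X_b}\|\ge\sqrt2\bigl(\|f1_{X_a}\|-3\|T_af-f\|\bigr).
\]
Adding the symmetric inequality, we find that
$\|f1_{X_a\cup X_b}\|^2\le C(\|T_af-f\|^2+\|T_bf-f\|^2)$.
Now sum over consecutive pairs. In case~(a), the sets $X_a\cup X_b$ together contain all curves. In case~(b), each of them has full measure.

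(c) For an interval $I\subset\{1,\dots,2g\}$ of even length, the span $V_I$ of the $e_j$, $j\in I$, is nondegenerate. The corresponding twists fix $V_I^\perp$ and generate $\operatorname{Sp}(V_I)$ by~\cite{ACampo}, so they act transitively on $V_I\setminus\{0\}$. Let $\Pi_I$ be the orthogonal projection of $\ell^2(H_1(S;\F_q))$ onto the functions invariant under these twists. Let $E_I$ be averaging over cosets of $V_I$, and let $M_I$ be multiplication by the indicator of $V_I^\perp$. Inspecting one coset at a time shows that $\|\Pi_I-E_I-M_I\|\le C/q$.

Suppose that two such intervals $I,J$ overlap in exactly two points. Then $E_IE_J=E_{I\cup J}$ and $M_IM_J=M_{I\cup J}$. Also $V_I^\perp$ contains a proportion at most $q^{-2}$ of any coset of $V_J$, so $\|M_IE_J\|\le1/q$. Likewise $\|E_IM_J\|\le1/q$. Thus $\|\Pi_I\Pi_J-\Pi_{I\cup J}\|\le\frac14$ if $q$ is large.

We finish with the criterion of Fannes, Nachtergaele \& Werner~\cite{FNW}. (A similar argument is used for random circuits in~\cite{BHH}.) Cover $\{1,\dots,2g\}$ by intervals $I_j$ of length $6$ or $8$, consecutive ones overlapping in two points, and let $h_j=1-\Pi_{I_j}$. Nonconsecutive $h_j$ commute, while $h_jh_{j+1}+h_{j+1}h_j\ge-\frac14(h_j+h_{j+1})$ by~\cite[Lemma~6.3]{FNW}. So $h=\sum h_j$ satisfies $h^2\ge\frac12h$. Functions in the kernel of $h$ are constant on nonzero vectors. Finally $h\le C\Delta$, since each $I_j$ generates a group of bounded order.
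\end{proof}

Fix $q$ as in Proposition~\ref{prop-gap}(c).

\subsection{Marks}
\label{subsec-marks}

A \emph{cell} is a pair $x=(e,u)$, where $e$ is a generating curve and $u\ge0$ is an integer, called the time of $x$. Its content consists of the letters written on $e$ during $(u,u+1]$, and its \emph{exponent} $k_x$ is the sum of their signs. The \emph{neighbours} of $x$ are the cells $(e',u)$ such that $e'$ crosses $e$.

Let $K\ge1$ be an integer. Every integer is a possible exponent, so we can fix $p=p(K)>0$ with $\bP(k_x=k)\ge p/K$ for all $k\in\{q,2q,\dots,Kq\}$. Independently for each cell, if $k_x=k$ is one of these values, declare the cell \emph{special} with probability $p/(K\bP(k_x=k))$. A \emph{mark} is a special cell whose neighbours are empty. Each cell is a mark with probability between $cp$ and $p$.

Let $\cF$ be generated by the set of special cells and the contents of all cells other than marks. Special cells are never empty, so the set of marks is determined by the set of special cells and the contents of the nonspecial ones. Hence:
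\begin{quote}
Given $\cF$, the exponents of the marks are independent and uniform on $\{q,2q,\dots,Kq\}$.
\end{quote}
The \emph{curve of} $x=(e,u)$ is $\gamma(x)=w_u(e)$. If $x$ is a mark, its letters commute with all others written during $(u,u+1]$. So for integers $t>u$,
\begin{align} \label{eq-twist}
w_t=T_{\gamma(x)}^{k_x}\,\phi,
\end{align}
where neither $\gamma(x)$ nor $\phi$ depends on $k_x$. The class of $\gamma(x)$ in $H_1(S;\F_q)$ is $\cF$-measurable.

\begin{lemma} \label{lem-spread}
Let $\eta\in(0,1)$ and $s=\lfloor\eta g\rfloor$. There exists $\delta=\delta(\eta)>0$, independent of $K$, with the following property. Consider the marks at $s$ given consecutive times. With high probability there are such marks, and every nonzero $y\in H_1(S;\F_q)$ satisfies $\langle y,\gamma(x)\rangle\neq0$ for a proportion at least $\delta$ of them.
\end{lemma}

\begin{proof}
We may assume that the times are $0,\dots,s-1$. Put $y_u=w_u^{-1}y$. Call a nonzero class \emph{light} if it has nonzero pairing with at most $\kappa g$ of the $e_j$. There are at most $e^{H(\kappa)g}$ light classes, where $H(\kappa)\to0$ as $\kappa\to0$. By Proposition~\ref{prop-gap}(c), the transition probabilities of $y_u$ over a time at least $s/2$ are bounded by $q^{-g}+e^{-cs}$. So the probability that some class is light at two of our times that are at least $s/2$ apart is at most
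\[
s^2e^{2H(\kappa)g}(q^{-g}+e^{-cs}).
\]
Fix $\kappa=\kappa(\eta)$ so that this tends to zero. Then, with high probability, for every $y\ne0$ there are at least $s/3$ times at which $y_u$ is not light.

Fix $y$. At each such time $u$, choose at least $\kappa g/3$ indices $j$, mutually at distance at least $3$, with $\langle y_u,e_j\rangle\ne0$. Given the past, the cells $(e_j,u)$ are marks independently, each with probability at least $cp$. By the Chernoff bound, the probability that there are $s/3$ such times but fewer than $cp\kappa gs$ such marks is at most $e^{-cp\kappa gs}$. Since $gs$ is of order $g^2$, we can sum over all $q^{2g}$ classes $y$. The total number of marks is at most $2p\nu_gs$ with high probability, so we can take $\delta=c\kappa$.
\end{proof}

\section{Proof for volume}
\label{sec-vol}

In this section, we prove Theorem~\ref{thm-vol}.

\subsection{Outline of the proof}

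We define a distance $\rho(P',P'')$ between pants decompositions. It is the volume of $S\times[0,1]$ with cusps along $P'$ on one side and $P''$ on the other. The function $U(\phi)=\rho(P,\phi P)$ is a local length with growth rate $v_g$, and the defect $\Xi(t,t')$ is the increase in volume when $w_tP$ is drilled out between $P$ and $w_{t'}P$.

The curve of a mark can be drilled out at cost at most $1$, except with probability $O(1/K)$. So we can afford a number of marks that is small compared with $K$. In Subsection~\ref{subsec-fill}, we find marks shortly before time $t$ whose curves fill, and whose number depends on neither $g$ nor $K$. These curves have length $e^{O(\eta g)}$. In Subsection~\ref{subsec-cut}, we show that once filling curves of length $L$ have been removed, it costs only $O(g\log(gL))$ to drill out $w_tP$ as well.

\subsection{Results from hyperbolic geometry}

Simplicial volume is additive under cutting along incompressible tori, vanishes on Seifert manifolds, is multiplicative under finite covers, and does not increase under Dehn filling~\cite{Soma,Thurston}. We also use the following results. In (V1)--(V3), $N$ is an orientable hyperbolic 3-manifold of finite volume. The normalized length of a slope is its length divided by the square root of the area of the cusp torus.

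\begin{itemize}
\item[(V1)] (Hodgson \& Kerckhoff~\cite{HK08}; see also~\cite{FPS}.) For each $\eps>0$ there is an $L_0$, independent of $N$, with the following property. Suppose that some cusps are filled along slopes of normalized lengths $L_j$, where $\sum L_j^{-2}\le L_0^{-2}$. Then the result is hyperbolic, the volume drops by at most $1$, and the cores are isotopic to geodesics of length less than $\eps$.
\item[(V2)] (Futer, Kalfagianni \& Purcell~\cite[Theorem~1.1]{FKP}.) If the slopes have length at least $\ell>2\pi$ on disjoint cusp neighbourhoods, then the filled manifold has volume at least $(1-(2\pi/\ell)^2)^{3/2}\vol N$.
\item[(V3)] (Agol, Storm \& Thurston~\cite[Theorem~9.1]{AST}.) Let $N'$ be obtained by cutting $N$ along a properly embedded essential surface and doubling along the cut. Then $\vol N\ge\frac12\vol N'$.
\item[(V4)] (Kojima \& McShane~\cite{KM}.) A pseudo-Anosov map with dilatation $\lambda$ on a surface $Z$ of finite type has a mapping torus of volume at most $3\pi|\chi(Z)|\log\lambda$.
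\item[(V5)] Let $W$ be $S\times[0,1]$ with a link removed from its interior. Let $A$ be a multicurve on the boundary such that $W\setminus A$ is hyperbolic of finite volume with totally geodesic boundary. Let $B$ be a multicurve on the boundary, disjoint from $A$ and with no curve in common with $A$. For $\theta\in[0,\pi]$, there is a unique geometrically finite structure on the interior of $W$ whose convex core has bending lamination $\pi A+\theta B$, where weight $\pi$ indicates a parabolic curve (Bonahon \& Otal~\cite{BO}). The volume $V(\theta)$ of the core and the total length $\ell(\theta)$ of $B$ are continuous, $V'=\ell/2$, and $V$ is concave (Choi \& Series~\cite{CS}). Moreover, $\theta\,\ell(\theta)\le Cg$ (Bridgeman~\cite{Bridgeman1}, Bridgeman \& Canary~\cite{BC}).
\end{itemize}

Regarding (V5), the conditions of~\cite{BO} hold for $\pi A$, because this lamination is realized, and they persist when weight is added on $B$. Continuity at $\theta=0$ follows from uniqueness and the local deformation theory of cone manifolds~\cite{HK98}, applied to the double. The last estimate uses that the boundary of $W$ is incompressible.

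\subsection{Level links}

Let $\Gamma=(\gamma_1,\dots,\gamma_m)$ be a sequence of curves. We allow multicurves as entries. Choose $0<t_1<\dots<t_m<1$, identify $S^1=\R/2\Z$, and set
\[
N(\Gamma)=(S\times S^1)\setminus\bigcup_j\gamma_j\times\{\pm t_j\},
\qquad G(\Gamma)=\tfrac12\vol N(\Gamma).
\]
Then $G$ is unchanged when $\Gamma$ is reversed, and does not increase when entries are deleted.

Two components of the link are \emph{parallel} if they are copies of the same curve, and no curve crossing it occurs along one of the two arcs of $S^1$ between them. Merging parallel components removes a Seifert piece and preserves the volume. We always assume that this has been done as far as possible, preserving the reflection symmetry. Curves that cross no later entry are then placed at level $1$, and curves that cross no earlier entry at level $0$. Curves that cross no entry at all contribute no volume and can be ignored.

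\begin{prop} \label{prop-level}
Let $Z$ range over the nonannular components of the subsurface filled by $\Gamma$.

\noindent(a) The parts $N_Z$ of $N(\Gamma)$ lying over the surfaces $Z$ are hyperbolic, and their volumes sum to $2G(\Gamma)$. In each of them, levels $0$ and $1$ are totally geodesic.

\noindent(b) Let $\gamma$ be an entry of $\Gamma$ in $Z$, and let $\Sigma$ be a component of $(\gamma\times S^1)\cap N_Z$. Then $\Sigma$ is $\pi_1$-injective. Each lift of $\Sigma$ to the universal cover meets each lift of a component of a level in a connected set.
\end{prop}

\begin{proof}
Realize the curves as geodesics. Cutting along the levels of the link, and any other given level, presents $N_Z$ as a graph of aspherical spaces. The vertex groups are copies of $\pi_1Z$, and the edge spaces at a level are the components of the complement of its curves.

(a) A subgroup $\Z^2$ fixes no vertex of the Bass--Serre tree. So it translates along a line, and some element $h\ne1$ fixes this line pointwise. If the levels are monotone along the line, then $h$ can be homotoped off every curve, so it is peripheral in $Z$. The line and the subgroup then belong to a torus of $\partial Z\times S^1$.

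Otherwise the line turns back repeatedly. At a turn, $h$ preserves two complementary regions of the lifts of the curves at one level, and so it is a power of one of these curves. Two consecutive turns thus give copies of the same curve that is crossed by no curve in between. Since parallel copies have been merged, they are the same copy. The line and the subgroup then belong to the torus around this component of the link.

Hence $N_Z$ is irreducible and atoroidal. It is Haken and its fundamental group is not virtually abelian, so it is hyperbolic by Thurston's theorem. The rest of $N(\Gamma)$ is a graph manifold. By Mostow rigidity the reflection is realized by an isometry, and its fixed set is totally geodesic.

(b) The levels also cut up $\Sigma$, into annuli whose fundamental groups inject into the vertex groups. A lift of $\gamma$ meets each complementary region at a level in a connected set, since the regions are convex. So the induced map of Bass--Serre trees is locally injective, and hence injective. This gives both assertions.
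\end{proof}

For pants decompositions $P',P''$, define $\rho(P',P'')=G(P',P'')$. In this case the part of $N_Z$ between levels $0$ and $1$ is bounded by totally geodesic thrice-punctured spheres. These are rigid, so such blocks can be glued isometrically (compare~\cite{Adams,Agol}). Consequently, if $P_0,\dots,P_k=\phi P_0$ are pants decompositions and $P_0,\dots,P_{k-1}$ are placed on successive fibres of $M_\phi$, then
\begin{align} \label{eq-glue}
\vol\Bigl(M_\phi\setminus\bigcup_{j<k}P_j\Bigr)=\sum_{j=1}^k\rho(P_{j-1},P_j).
\end{align}
Here the annuli and pants common to consecutive decompositions contribute only collars and Seifert pieces. Applying~\eqref{eq-glue} with $\phi=1$ to the sequence $P_0,P_1,P_2,P_1,P_0$ and filling in $P_1$ gives the triangle inequality for $\rho$.

By Proposition~\ref{prop-level}(a), $\rho(P',P'')$ is a sum of contributions from the components of the complement of $P'\cap P''$. Each contribution depends only on that component and the curves in it. It follows that
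\[
U(\phi)=\rho(P,\phi P)
\]
is a local length. Indeed, $P$ and $T_eP$ differ in one of finitely many local configurations, which gives (L1). The two words in (L2) are supported in disjoint subsurfaces bounded by curves of $P$.

\begin{prop} \label{prop-log}
$\rho(P',P'')\le Cg\log(2+i(P',P''))$.
\end{prop}

\begin{proof}
Let $\alpha,\beta$ be the parts of $P',P''$ in the interior of a surface $Z$. Use the Margulis cusp neighbourhoods in $N_Z$, on which all slopes have length at least $c$. On the cusps of $\alpha$ and $\beta$, the reflection preserves the longitude $l$ given by the level, and reverses the meridian $m$. So these are orthogonal, and $m\pm kl$ has length at least $ck$. By (V2), there is a universal $k$ such that $\vol N_Z$ is at most twice the volume of the mapping torus of $T_\alpha^kT_\beta^{-k}$ on $Z$. By Thurston's construction~\cite[Section~14.1]{FM}, this map is pseudo-Anosov with dilatation at most $2+k^2i(\alpha,\beta)^2$. Apply (V4) and sum over $Z$.
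\end{proof}

By the Margulis lemma, we can fix $\eps_0>0$ such that every hyperbolic 3-manifold $N$ has at most $C\vol N$ primitive closed geodesics of length less than $\eps_0$. We call such geodesics \emph{short}.

\begin{prop} \label{prop-drill}
Let $\Gamma$ be a sequence starting with $P$, let $\gamma$ be a curve, and let $P'$ be a pants decomposition. For all but at most $C$ integers $k$:

\noindent(a) $G(\Gamma,\gamma,T_\gamma^kP')\le G(\Gamma,T_\gamma^kP')+1$.

\noindent(b) If $\Gamma=(P)$ and $\gamma\notin P\cup P'$, then $\gamma\times\{\frac12\}$ is homotopic to a short geodesic in a hyperbolic piece of $N(P,T_\gamma^kP')$.
\end{prop}

\begin{proof}
The manifold $N(\Gamma,\gamma,T_\gamma^kP')$ does not depend on $k$, up to homeomorphism. From it, $N(\Gamma,T_\gamma^kP')$ is obtained by filling the two copies of $\gamma$ along the slopes $m\pm kl$. If these copies are parallel to other components of the link, then the volume is unchanged. Otherwise, and in particular in case~(b), they are cusps of a hyperbolic piece by Proposition~\ref{prop-level}(a). Two slopes of normalized length at most $2L_0$ intersect at most $4L_0^2$ times. Hence (V1), with $\eps=\eps_0$, applies to this piece for all but $C$ values of $k$. The filled piece is hyperbolic, so its boundary tori remain incompressible and the other pieces are unaffected.
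\end{proof}

\begin{prop} \label{prop-rate}
$\lim_n n^{-1}\bE U(W_n)=v_g$.
\end{prop}

\begin{proof}
Here $g$ is fixed. By the subadditive ergodic theorem, $U(W_n)/n$ converges almost surely to the left-hand side. By~\eqref{eq-glue}, $\vol M_\phi\le U(\phi)$. So it suffices to show that $\vol M_{W_n}\ge U(W_n)-o(n)$ with probability bounded away from zero.

Given $K$, consider the multitwists on $P$ with all exponents in $\{2,4,\dots,2K\}$. They all have positive probability under the law of $W_m$, for some even $m$. Split off a multiple of their uniform distribution from this law, and wait for the first block of $m$ steps that is drawn from it. For large $n$ this gives $W_n=\phi\,T\,\psi_n$. Here the initial word $\phi$ does not depend on $n$, the multitwist $T$ is uniform and independent of $(\phi,\psi_n)$, and $\psi_n$ is a fresh random walk.

By Proposition~\ref{prop-gap}(a), $P$ and $\psi_n\phi P$ have no common curve with probability tending to $1$ as $n\to\infty$. In that case $M_{\psi_n\phi}\setminus P$ is hyperbolic, with volume $U(\psi_n\phi)$, and $M_{W_n}$ is obtained from it by Dehn filling. If $K$ is large, then (V1) applies with probability at least $\frac12$. Finally, $|U(\psi_n\phi)-U(W_n)|$ is bounded by a random variable that does not depend on $n$.
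\end{proof}

\subsection{Cutting near a filling family}
\label{subsec-cut}

Give $S$ the hyperbolic metric in which each pair of pants of $P$ consists of two regular right-angled hexagons, one on each side of the double. The injectivity radius is at least $c$, so $i(\alpha,\beta)\le C\ell(\alpha)\ell(\beta)$ for all curves. The generating curves and the curves of $P$ have length at most $C$. By the collar lemma, each layer has a $C$-bilipschitz representative. So a word of height $H$ changes lengths by a factor of at most $e^{CH}$.

\begin{lemma} \label{lem-cap}
Let $P^-$ be any pants decomposition, and let $\Gamma$ be a filling sequence of total length at most $L$, where $L\ge2$. Then
\[
\rho(P^-,P)\le G(P^-,\Gamma)+Cg\log(gL).
\]
\end{lemma}

\begin{proof}
The manifold $N=N(P^-,\Gamma)$ is hyperbolic. Let $A\subset\Gamma$ be the multicurve at level $1$, and let $Y=(S\setminus A)\times\{1\}$ with its totally geodesic metric. Let $Y^\circ$ be $Y$ with the cusps cut off along horocycles of length $1$.

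By~\cite{Parlier}, a hyperbolic surface with geodesic boundary has a pants decomposition whose curves have length at most the larger of the area and the boundary length. So $A$ extends to a pants decomposition $Q=A\cup B$ of length at most $(gL)^C$ on $S$. We claim that
\begin{align} \label{eq-length}
\text{the length of $B$ on $Y$ is at most $(gL)^C$.}
\end{align}

Assume this for the moment, and apply (V5) to half of $N$, with parabolic locus $P^-\cup A$. Then $V(0)=G(P^-,\Gamma)$ and $V(\pi)=G(P^-,\Gamma,Q)$. By concavity $\ell(\theta)\le\ell(0)$, so
\[
V(\pi)-V(0)\le\frac12\int_0^\pi\min\{(gL)^C,\,Cg/\theta\}\,d\theta\le Cg\log(gL).
\]
Also $\rho(P^-,Q)\le V(\pi)$, and $\rho(Q,P)\le Cg\log(gL)$ by Proposition~\ref{prop-log}. The lemma follows from the triangle inequality. It remains to prove~\eqref{eq-length}, which we do in three steps.

\emph{Step 1: a collar for $Y^\circ$.} This is a version of Basmajian's argument~\cite{Basmajian}. Let $\Pi\subset{\mathbb H}^3$ be a lift of a component of $Y$, and let $z\in\Pi$ lie over $Y^\circ$. We show that the nearest other lift $\Pi'$ is at distance $\eps\ge c/g$ from $z$. We may suppose that $\eps$ is small.

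The lifts are disjoint planes. Those adjacent to $\Pi$ on a given side have disjoint orthogonal projections to $\Pi$, which we call shadows. Seen from $z$, the plane $\Pi'$ bounds a cap of angular radius at least $\pi/2-\eps$, lying in a hemisphere bounded by $\Pi$. This cap contains the cap of radius $\pi/2-2\eps$ about the pole. So the shadow of $\Pi'$ contains a disc about $z$ of radius $r$, where $e^r\ge c/\eps$.

The shadow is a disc or a horodisc, and its quotient by its stabilizer embeds in $Y$. If the stabilizer is trivial, the quotient has area at least $ce^r$. Otherwise the stabilizer is parabolic. The horocycle through $z$ then has length at least $1$ in the quotient, so the area is at least $e^r$. Since $Y$ has area less than $4\pi g$, we get $\eps\ge c/g$.

\emph{Step 2: the curves of $\Gamma$ on $Y$.} Let $\gamma$ be a curve of $\Gamma$ that is not in $A$. Let $\gamma^*$ be the geodesic representative on $Y$ of $\gamma\setminus A$. It is a closed geodesic or a union of arcs between cusps. Let $\Sigma$ be the component of $(\gamma\times S^1)\cap N$ that meets level $1$. This is an annulus with at least one and at most $2i(\gamma,\Gamma)\le CL^2$ punctures.

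By Proposition~\ref{prop-level}(b), $\Sigma$ is incompressible. It is also boundary incompressible, since it is not an annulus and the ends of $N$ are tori. Hence it is properly homotopic to a pleated surface whose pleating locus contains $\Sigma\cap Y$, see~\cite[Chapter~8]{Thurston} and~\cite[Section~2]{FS}. This gives a hyperbolic metric on $\Sigma$ of area at most $CL^2$, and a $1$-Lipschitz map to $N$ that carries the geodesics representing $\Sigma\cap Y$ onto $\gamma^*$, preserving arclength.

By Proposition~\ref{prop-level}(b), distinct lifts of these geodesics to the universal cover of $\Sigma$ are mapped into distinct lifts of $Y$. By Step~1, the perpendicular segments of length $c/g$ issuing from the points mapped to $Y^\circ$ are therefore disjoint in $\Sigma$. Comparing areas, $\gamma^*\cap Y^\circ$ has length at most $CgL^2$.

\emph{Step 3: the curves of $B$ on $Y$.} The sets $\gamma^*\cap Y^\circ$, together with $\partial Y^\circ$, form a graph of length at most $CgL^3$. Its complementary regions in $Y^\circ$ are discs, since $\Gamma$ fills. The geodesic representative of a curve $b\in B$ is simple, so it lies in $Y^\circ$. Either it is contained in the graph, or it crosses the graph at most $i(b,\Gamma)\le(gL)^C$ times. Each arc between crossings can be homotoped into the boundary of its disc, where it has length at most twice that of the graph. This proves~\eqref{eq-length}.
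\end{proof}

\begin{prop} \label{prop-cut}
Let $P^\pm$ be any pants decompositions, and let $\Gamma_1,\Gamma_2$ be filling sequences, each of total length at most $L$, where $L\ge2$. Then
\[
G(P^-,\Gamma_1,\Gamma_2,P^+)\ge\rho(P^-,P)+\rho(P,P^+)-Cg\log(gL).
\]
\end{prop}

\begin{proof}
The manifold $N(P^-,\Gamma_1,\Gamma_2,P^+)$ is hyperbolic. Choose levels $\pm t$ between $\Gamma_1$ and $\Gamma_2$, and place on them any components obtained by merging a curve of $\Gamma_1$ with a curve of $\Gamma_2$. These two levels form an essential surface. Cutting along it and doubling produces double covers of $N(P^-,\Gamma_1)$ and $N(\Gamma_2,P^+)$. By (V3),
\[
G(P^-,\Gamma_1,\Gamma_2,P^+)\ge G(P^-,\Gamma_1)+G(\Gamma_2,P^+).
\]
Now apply Lemma~\ref{lem-cap} to each term.
\end{proof}

\subsection{Filling with boundedly many marks}
\label{subsec-fill}

We shall select marks using auxiliary independent randomness. A selection is \emph{predictable} if the decision to select a mark depends only on $\cF$, on the auxiliary randomness, and on the exponents of marks at earlier times.

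\begin{lemma} \label{lem-fill}
Let $\eta\in(0,1)$ and $s=\lfloor\eta g\rfloor$. There exists $r=r(\eta)$ such that, for all sufficiently large $K$ and then all sufficiently large $g$, the following holds. Among the marks at $4s$ given consecutive times, there is a predictable selection of at most $6r$ whose curves fill $S$ with probability at least $1-\eta/4$.
\end{lemma}

\begin{proof}
Divide the times into four periods of length $s$, and let $\delta$ be as in Lemma~\ref{lem-spread}. Let $\Omega$ be the event that the conclusion of that lemma holds in each of the first three periods. Select $r$ marks independently and uniformly from the first period, and $r$ from the third. Let $\Gamma$ be the family of their curves.

Call a mark $x$ of the second period \emph{pinned} if every curve that crosses $\gamma(x)$ crosses a curve of $\Gamma$. The class of $\gamma(x)$ modulo $q$ is nonzero. So on $\Omega$, except with probability $2(1-\delta)^r$, the curve $\gamma(x)$ crosses a selected curve $\alpha$ of the first period and a selected curve $\beta$ of the third. Take the first such $\alpha$ and $\beta$. By~\eqref{eq-twist}, $\beta=T_{\gamma(x)}^{k_x}\beta_0$, and none of $\alpha$, $\beta_0$, $\gamma(x)$ depends on $k_x$.

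Suppose that some curve crosses $\gamma(x)$ and is disjoint from $\alpha$ and $\beta$. Then the projections of $\alpha$ and $\beta$ to the curve complex of the annulus about $\gamma(x)$ are at distance at most $C$. But $T_{\gamma(x)}^k$ moves such projections a distance $|k|+O(1)$, see~\cite[Section~2.4]{MM}. So this happens for at most $C$ values of $k_x$. By Markov's inequality, the probability that $\Omega$ occurs and a proportion at least $\delta$ of the marks of the second period are not pinned is at most
\[
\delta^{-1}\bigl(2(1-\delta)^r+C/K\bigr).
\]
Choose $r=r(\eta)$, and then $K$, so that this is less than $\eta/8$.

On the rest of $\Omega$, every nonzero class modulo $q$ has nonzero pairing with the curve of a pinned mark. Hence every nonseparating curve crosses $\Gamma$.

Let $\mu(\Gamma)$ be the largest number of components of a multicurve disjoint from $\Gamma$. Such a multicurve consists of separating curves, so it cuts $S$ into a tree of pieces. A piece containing no curve of $\Gamma$ is planar, and so has degree at least $3$. At most $2r$ pieces contain a curve of $\Gamma$. Therefore $\mu(\Gamma)\le4r$.

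We use the fourth period to reduce $\mu$ to zero. At time $u$, if the current family does not fill, take a boundary curve $\sigma$ of the subsurface that it fills. Since the chain fills, there is a least $j$ such that $w_u(e_j)$ crosses $\sigma$. If $(e_j,u)$ is a mark, select it and add its curve to the family. This lowers $\mu$, because $\sigma$ can be adjoined to any multicurve disjoint from the new family, giving a larger multicurve disjoint from the old one. Stop after at most $4r$ selections. Given the past, each attempt succeeds with probability at least $cp$. As $s\to\infty$, we reach $\mu=0$ with high probability.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-vol}}

\subsubsection*{Existence of the limit}

By Lemma~\ref{lem-criterion} and Proposition~\ref{prop-rate}, we only need to verify~\eqref{eq-defect}. Let $s=\lfloor\eta g\rfloor$. Apply Lemma~\ref{lem-fill} to the times in $[t-8s,t-4s)$ and to those in $[t-4s,t)$. Let $\Gamma_1,\Gamma_2$ be the resulting sequences, in order of time, and list them together as $\gamma_1,\dots,\gamma_m$, where $m\le12r$. Both sequences fill with probability at least $1-\eta/2$.

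Let $x$ be a mark. The event that $x$ is the $j$th selected mark, and on this event the curves $\gamma_1,\dots,\gamma_j$, do not depend on $k_x$. By~\eqref{eq-twist} and Proposition~\ref{prop-drill}(a), the inequality
\[
G(P,\gamma_1,\dots,\gamma_j,w_{t'}P)\le G(P,\gamma_1,\dots,\gamma_{j-1},w_{t'}P)+1
\]
therefore fails with probability at most $C/K$. Since $r$ does not depend on $K$, we can take $K$ so large that, with probability at least $1-\eta/4$,
\[
G(P,\Gamma_1,\Gamma_2,w_{t'}P)\le U(w_{t'})+12r.
\]

By~\eqref{eq-height}, the word written during $(t-8s,t]$ has height at most $Cs$ with high probability. The curves $w_t^{-1}\gamma_j$ then have total length at most $re^{Cs}$. Applying Proposition~\ref{prop-cut} after translation by $w_t^{-1}$ gives
\[
G(P,\Gamma_1,\Gamma_2,w_{t'}P)\ge U(w_t)+U(w_t^{-1}w_{t'})-Cg\bigl(s+\log(gr)\bigr).
\]
Hence $\Xi(t,t')\le C\eta g^2$ with probability at least $1-\eta$ for large $g$, uniformly in $t$ and $t'$.

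\subsubsection*{Positivity of the limit}

Fix $g$ and an integer $t\ge1$, and consider the cells at times less than $t$. Call a mark $x$ \emph{good} if $\gamma(x)$ belongs to $P\cup w_tP$, or is homotopic to a short geodesic in a hyperbolic piece of $N(P,w_tP)$. Take $K$ to be a large universal constant. By~\eqref{eq-twist} and Proposition~\ref{prop-drill}(b), each mark is good with conditional probability at least $\frac12$. So the number $n_1$ of good marks satisfies $\bE n_1\ge cgt$.

Let $n_2$ be the number of ordered pairs of cells with the same curve. Let $f$ be the indicator function of the set of generating curves. By Proposition~\ref{prop-gap}(a),
\[
\bE n_2=\sum_{0\le u,u'<t}\bigl(f,e^{-|u-u'|\Delta}f\bigr)_{\ell^2}\le Ct\|f\|^2\le Cgt.
\]
Let $n_0$ be the number of distinct curves of good marks. By the Cauchy--Schwarz inequality, $n_1^2\le n_0n_2$, and hence $\bE n_0\ge(\bE n_1)^2/\bE n_2\ge cgt$.

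Distinct curves are not homotopic in $S\times S^1$. So there are at least $n_0-6g$ short geodesics, and $\bE U(w_t)\ge cgt-Cg$. Dividing by $\nu_gt$ and letting $t\to\infty$, we obtain $v_g\ge c$ for all $g$.\qed

\section{Proof for torsion}
\label{sec-tor}

In this section, we prove Theorem~\ref{thm-tor}. Mapping classes are identified with their action on homology. For $z\in{\mathbb C}$, write $T_\gamma^zy=y+z\langle\gamma,y\rangle\gamma$, where the form is extended bilinearly and its sign is chosen so that $T_\gamma^1=T_\gamma$.

Since $[d_j]=\pm[b_j]\pm[b_{j+1}]$, the function $F$ is a local length. Moreover a layer has norm at most $C$, even if its exponents are replaced by complex numbers of modulus at most $1$.

The role of drilling is now played by giving the exponents an imaginary part. A direct computation shows that
\begin{align} \label{eq-mono}
\Im\langle T_\gamma^zy,\overline{T_\gamma^zy}\rangle=\Im\langle y,\bar y\rangle+2\Im z\,|\langle\gamma,y\rangle|^2.
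\end{align}

Let $\eta,t,t'$ be as in~\eqref{eq-defect}, and $s=\lfloor\eta g\rfloor$. Write $w_{t'}=ARB$, where $A=w_{t-s}$ and $AR=w_t$. By Lemma~\ref{lem-spread}, with high probability there are marks $x_1,\dots,x_{2g}$ at times in $[t-s,t)$ whose classes form a basis modulo $q$. This event and the choice of marks can be taken $\cF$-measurable, and we work on this event. List the marks in order of time and put $\gamma_j=A^{-1}\gamma(x_j)$. For $z\in{\mathbb C}^{2g}$, the matrix
\[
R(z)=T_{\gamma_1}^{z_1}\cdots T_{\gamma_{2g}}^{z_{2g}}R
\]
is obtained from $R$ by replacing each exponent $k_{x_j}$ by $k_{x_j}+z_j$.

By the Cartan decomposition of $A$ and $B$, there are real $2g\times g$ matrices $\zeta,\xi$, with orthonormal columns spanning Lagrangian subspaces, such that
\begin{align} \label{eq-cartan}
\|{\textstyle\bigwedge^g}(AR(z)B)\|\ge e^{F(A)+F(B)}|\Phi(z)|,
\qquad \Phi(z)=\det(\zeta^TR(z)\xi).
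\end{align}
They depend only on $A$ and $B$. For $y>0$, abbreviate $R_y=R(iy,\dots,iy)$ and $\Phi_y=\Phi(iy,\dots,iy)$.

\begin{prop} \label{prop-det}
(a) If $\Im z_j>0$ for all $j$, then $\Phi(z)\ne0$.

\noindent(b) If $g$ is large and the word $R$ has height at most $Cs$, then $|\Phi_1|\ge e^{-Cgs}$.
\end{prop}

\begin{proof}
Let $M$ be the matrix whose $j$th row is the linear form
$v\mapsto\langle\gamma_j,T_{\gamma_{j+1}}^{z_{j+1}}\cdots T_{\gamma_{2g}}^{z_{2g}}Rv\rangle$.
It is the product of a unipotent triangular matrix with the integer matrix whose rows are $v\mapsto\langle\gamma_j,Rv\rangle$. The latter is invertible modulo $q$. Hence $|\det M|\ge1$.

Let $u\in{\mathbb C}^g$ and $v=R(z)\xi u$. Since $R\xi$ and $\zeta$ span real Lagrangian subspaces,~\eqref{eq-mono} gives
\begin{align} \label{eq-lag}
\sum_j\Im z_j\,|(M\xi u)_j|^2=\tfrac12\Im\langle v,\bar v\rangle\le\|\zeta^Tv\|\,\|v\|.
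\end{align}
The left-hand side is positive for $u\ne0$, which proves~(a).

For (b), take $z=(i,\dots,i)$. The rows of $M$ are pairings of generating curves with partial products of the modified word, so $\|M\|$ and $\|R_1\|$ are at most $e^{Cs}$. By~\eqref{eq-lag} and the min-max principle, the singular values satisfy $\sigma_k(M\xi)^2\le e^{Cs}\sigma_k(\zeta^TR_1\xi)$ for $k=1,\dots,g$. The product of the $\sigma_k(M\xi)$ is at least the product of the $g$ smallest singular values of $M$, which is at least $\|M\|^{-g}$.
\end{proof}

\begin{prop} \label{prop-wegner}
For $\eps\in(0,1)$,
\[
\bE\bigl(\,\bigl|\log|\Phi_1/\Phi_\eps|\bigr|\ \big|\ \cF\bigr)\le2g\bigl(1+K^{-1}\log(1/\eps)\bigr).
\]
\end{prop}

\begin{proof}
Fix $j$ and set the other variables equal to $iy$. Then $\Phi$ is an affine function of $k_{x_j}+z_j$, with coefficients that do not depend on $k_{x_j}$. If it is nonconstant, its zero $\omega_j$ satisfies $\Im\omega_j\le0$ by Proposition~\ref{prop-det}(a). Omitting the indices for which it is constant,
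\[
\Bigl|\frac{d}{dy}\log|\Phi_y|\Bigr|\le\sum_j\frac1{|k_{x_j}+iy-\omega_j|}.
\]
The $j$th term is at most $1/y$, and it exceeds $1$ for at most one value of $k_{x_j}$. So its expectation is at most $1+1/(Ky)$. Integrate over $y\in[\eps,1]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-tor}]
By~\eqref{eq-height}, with high probability $R$ has height at most $Cs$ and $w_t$ has height at most $Cg$. Then $F(R)\le Cgs$ and $\|A\gamma_j\|\le e^{Cg}$. Put $\eps=e^{-C_1g}$, with $C_1$ a large universal constant. We have
\[
AR_\eps B=T_{A\gamma_1}^{i\eps}\cdots T_{A\gamma_{2g}}^{i\eps}\,w_{t'},
\]
and the product of the first $2g$ factors has norm at most $e$. By~\eqref{eq-cartan},
\[
F(w_{t'})\ge F(A)+F(B)+\log|\Phi_\eps|-g.
\]
Since $F(w_t)\le F(A)+F(R)$, Proposition~\ref{prop-det}(b) shows that the defect of $F$ satisfies
\[
\Xi(t,t')\le Cgs+\bigl|\log|\Phi_1/\Phi_\eps|\bigr|.
\]
By Proposition~\ref{prop-wegner}, the last term has expectation at most $2g+Cg^2/K$. Taking $K$ large in terms of $\eta$, we obtain~\eqref{eq-defect} from Markov's inequality. By Lemma~\ref{lem-criterion}, $\tau_g$ has a finite limit.

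For positivity, let $f\in L^2(H_1(S;\R))$ be the Gaussian $e^{-\|y\|^2/2}$, normalized to have norm $1$. If the $g$ largest singular values of a symplectic matrix $A$ are $\sigma_1,\dots,\sigma_g$, then
\[
(f\circ A,f)_{L^2}=\prod_{k=1}^g\frac2{\sigma_k+\sigma_k^{-1}}\ge e^{-F(A)}.
\]
By Proposition~\ref{prop-gap}(b), $\bE e^{-F(w_t)}\le e^{-cgt}$. Jensen's inequality gives $\bE F(w_t)\ge cgt$, and so $\tau_g\ge c$ for all $g$.
\end{proof}

\end{document}
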